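# The adjunction for linearized locales from one extension lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resende and Santos extended the adjunction between spaces and locales to an adjunction between spectral vector bundles and linearized locales. We derive their full theorem, including its strict form and the resulting equivalences, from one elementary lemma on meet-preserving maps out of a topology. We also give short proofs of their classification and non-universality results. These proofs remove a local convexity hypothesis and determine exactly when a universal spectral bundle exists.

## 1. Known results and what is new

Resende and Santos [1, §5] proved that spectral vector bundles and linearized locales are related by an adjunction $\mathbf\Omega\dashv\mathbf\Sigma$. It restricts to strict morphisms, and it induces an equivalence between sober bundles and spatial linearized locales. Theirs is the only proof I know of. Santos [3] quotes the theorem and develops variants for other categories. I use his notation for the objects as triples.

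In [1, §6] they classify spectral bundles over sober bases by the *open support topology*. They show that the tautological bundle is not spectral when the underlying vector space is Hausdorff and infinite dimensional. For locally convex spaces they prove that the space of closed subspaces is sober and, in the Hausdorff case, determine the primes of its open support topology. The sobriety theorem is used, still with local convexity, in [3, 4].

This paper makes two contributions.

1. **A simpler proof of the main theorem of [1]** (Theorem 1, proved in §3). The functor $\mathbf\Sigma$ restricts a meet-preserving map to points, and $\mathbf\Omega$ extends a map on points to a meet-preserving map. Over a topology these operations are inverse order isomorphisms, and the theorem follows. The only result from locale theory that we import is the classical adjunction, which [1] also uses.
2. **Shorter proofs and stronger forms of the classification results** (Theorem 2). They need neither Grassmannians nor local convexity. We show that a universal spectral bundle for $A$ exists if and only if $A$ is indiscrete, or is Hausdorff and finite dimensional.

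No result of [1], [2] or [3] is assumed. The known translation between bundles and kernel maps is proved in the appendix.

## 2. Definitions and statement

Maps into a poset are ordered pointwise. "Preserves meets" means all meets. A map $\varphi$ of complete lattices preserves meets if and only if it has a left adjoint $\varphi^*$.

### Locales

As in [6], we represent a locale map by its direct image. Thus a map $g:L\to M$ of locales is a meet-preserving function such that $g^*$ preserves finite meets. The spectrum $\Sigma L\subseteq L$ is the set of primes, with open sets $U_d=\{p:d\not\le p\}$.

For a space $X$ with topology $\Omega X$, put $\eta(x)=X\setminus\overline{\{x\}}$. For open $U$,
$$U\subseteq\eta(x)\iff x\notin U. \tag{1}$$

The classical adjunction [5, II.1; 6, Ch. II] gives the following facts.

- Locale maps restrict to continuous maps of spectra, and $\eta:X\to\Sigma\Omega X$ is continuous.
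- The assignment $g\mapsto g\eta$ is a bijection from locale maps $\Omega X\to L$ to continuous maps $X\to\Sigma L$. The counit $\varepsilon:\Omega\Sigma L\to L$ is the map with $\varepsilon\eta=1_{\Sigma L}$.
- Call $X$ *sober* if $\eta$ is a homeomorphism, and $L$ *spatial* if $\varepsilon$ is an isomorphism. Every $\Sigma L$ is sober and every $\Omega X$ is spatial.

### The two categories

Let $A$ be a complex topological vector space, with no separation assumed. Let $\operatorname{Sub}A$ be its lattice of linear subspaces. It carries the lower Vietoris topology, generated by the sets
$$\Diamond N=\{V:V\cap N\ne\emptyset\},\qquad N\subseteq A\text{ open}.$$
The closed linear subspaces form the subspace $\operatorname{Max}A$.

A **bundle** is a triple $(X,A,\kappa)$ with $\kappa:X\to\operatorname{Sub}A$ continuous. It represents the quotient vector bundle with fibres $A/\kappa(x)$.

A **linearized locale** is a triple $(L,A,\gamma)$, where $L$ is a locale and $\gamma:L\to\operatorname{Sub}A$ preserves meets and is continuous on $\Sigma L$. The support map of [1] is $\sigma=\gamma^*$.

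In either category, a **morphism** $(S,A,k)\to(T,B,l)$ is a pair $(f,u)$. Here $f:S\to T$ is a map of spaces or of locales, $u:B\to A$ is continuous and linear, and
$$lf\le u^{-1}k. \tag{2}$$
The map $u^{-1}:\operatorname{Sub}A\to\operatorname{Sub}B$ is inverse image, which preserves meets. The morphism is **strict** if equality holds in (2). Composition is $(f',u')(f,u)=(f'f,uu')$. For linearized locales, (2) is the right-adjoint form of the definition in [1, §5.1].

For a bundle $\mathcal A=(X,A,\kappa)$, let $\operatorname{supp}a=\{x:a\notin\kappa(x)\}$. The bundle has **open supports** if all these sets are open. In that case put
$$\gamma_{\mathcal A}(U)=\{a:\operatorname{supp}a\subseteq U\}=\bigcap_{x\notin U}\kappa(x).$$
This is already a subspace, so it is the restriction map of [1]. A bundle with open supports is **spectral** if $\gamma_{\mathcal A}$ is continuous on $\Sigma\Omega X$, and **sober** if $X$ is sober. A linearized locale is **spatial** if its locale is. Define
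$$\mathbf\Omega(X,A,\kappa)=(\Omega X,A,\gamma_{\mathcal A}),\qquad
\mathbf\Sigma(L,A,\gamma)=(\Sigma L,A,\gamma|_{\Sigma L}).$$

**Theorem 1** (Resende–Santos).

**(a)** $\mathbf\Sigma$ is a functor from linearized locales to spectral bundles. Its values are sober, and every sober bundle is spectral.

**(b)** $\mathbf\Omega$ extends to a left adjoint of $\mathbf\Sigma$, with unit $(\eta,1)$ and counit $(\varepsilon,1)$. The adjunction restricts to the subcategories of strict morphisms.

**(c)** The unit is invertible exactly at sober bundles, and the counit exactly at spatial linearized locales. Hence these two full subcategories are equivalent, and so are their strict subcategories.

**(d)** All of this remains true if $\kappa$ and $\gamma$ are required to take closed values. This is the case of Hausdorff fibres.

## 3. Proof of Theorem 1

The lemma below is an order-dual form of the familiar universal property of the lattice of closed sets; compare [7, §6.3] and [8, §2]. I claim no novelty for the lemma itself.

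Let $X$ be a space and $M$ a complete lattice. Call a function $k:X\to M$ *admissible* if $S_k(m)=\{x:m\not\le k(x)\}$ is open for every $m\in M$.

**Extension Lemma.** The assignment $\varphi\mapsto\varphi\eta$ is an order isomorphism from meet-preserving maps $\Omega X\to M$ onto admissible functions $X\to M$. Its inverse sends $k$ to
$$\tilde k(U)=\bigwedge_{x\notin U}k(x).$$

*Proof.* If $\varphi$ preserves meets, then (1) gives $m\le\varphi\eta(x)\iff x\notin\varphi^*(m)$. So $S_{\varphi\eta}=\varphi^*$, which shows that $\varphi\eta$ is admissible and determines $\varphi$.

If $k$ is admissible, then by definition
$$S_k(m)\subseteq U\iff m\le\tilde k(U).$$
So $\tilde k$ is a right adjoint and preserves meets. For $U=\eta(x)$ the left side says $m\le k(x)$, whence $\tilde k\eta=k$. Both assignments are monotone. ∎

For a bundle $\mathcal A=(X,A,\kappa)$ we have $S_\kappa(V)=\bigcup_{a\in V}\operatorname{supp}a$ and $S_\kappa(\mathbb Ca)=\operatorname{supp}a$. So $\mathcal A$ has open supports exactly when $\kappa$ is admissible, and then $\gamma_{\mathcal A}=\tilde\kappa$. The lemma therefore gives:

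> **(★)** $\mathcal A$ is spectral if and only if $\kappa=\gamma\eta$ for some linearized locale $(\Omega X,A,\gamma)$. That linearized locale is then $\mathbf\Omega\mathcal A$.

**Proof of (a).** Let $\mathfrak L=(L,A,\gamma)$. Since $\varepsilon$ is a locale map, $(\Omega\Sigma L,A,\gamma\varepsilon)$ is a linearized locale. Also $(\gamma\varepsilon)\eta=\gamma|_{\Sigma L}$. By (★), $\mathbf\Sigma\mathfrak L$ is spectral, and it is sober because $\Sigma L$ is.

Restricting (2) to primes shows that $\mathbf\Sigma(g,u)=(g|_{\Sigma L},u)$ defines a functor that preserves strictness. Finally, a sober bundle is spectral because $\tilde\kappa|_{\Sigma\Omega X}=\kappa\eta^{-1}$ is continuous.

**Proof of (b).** Let $\mathcal A=(X,A,\kappa)$ be spectral. The identity $\tilde\kappa\eta=\kappa$ says that $(\eta,1):\mathcal A\to\mathbf\Sigma\mathbf\Omega\mathcal A$ is a strict morphism.

Take a linearized locale $\mathfrak L=(L,B,\delta)$, a locale map $g:\Omega X\to L$, and a continuous linear map $u:B\to A$. Both $\delta g$ and $u^{-1}\tilde\kappa$ preserve meets, so the lemma gives
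$$\delta g\le u^{-1}\tilde\kappa\iff\delta g\eta\le u^{-1}\kappa, \tag{3}$$
and likewise with equalities. The left side says that $(g,u)$ is a morphism $\mathbf\Omega\mathcal A\to\mathfrak L$. The right side says that $(g\eta,u)$ is a morphism $\mathcal A\to\mathbf\Sigma\mathfrak L$.

Since $g\mapsto g\eta$ is the classical bijection,
$$(g,u)\longmapsto(g\eta,u)=\mathbf\Sigma(g,u)\circ(\eta,1)$$
is a bijection $\operatorname{Hom}(\mathbf\Omega\mathcal A,\mathfrak L)\to\operatorname{Hom}(\mathcal A,\mathbf\Sigma\mathfrak L)$. It is also a bijection on strict morphisms. Thus $(\eta,1)$ is a universal arrow in both settings, which gives both adjunctions. In each, $\mathbf\Omega(f,u)=(\Omega f,u)$, and the counit is $(\varepsilon,1)$ because $\varepsilon\eta=1$.

**Proof of (c).** A strict morphism $(h,1)$ is invertible exactly when $h$ is, and its inverse $(h^{-1},1)$ is then strict. Apply this to the unit and counit. Every adjunction restricts to an equivalence between the objects at which these are invertible.

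**Proof of (d).** Restriction and intersection preserve closedness of values, so both functors preserve the full subcategories in question. ∎

### Comparison with the original proof

Both proofs start from the classical adjunction and the translation in the appendix. The remaining steps compare as follows.

| Step | In [1] | Here |
|---|---|---|
| Spectra are spectral | Lemmas 4.5, 5.7, 5.8 and 5.14 | (★) and $\varepsilon\eta=1$ |
| $\mathbf\Sigma$ is a functor | Theorem 5.15, computed in the fibres | Restriction of (2) |
| The unit is strict | Lemma 5.17 | $\tilde\kappa\eta=\kappa$ |
| Universal property | Theorem 5.19, a chain of eight numbered formulas passing between supports, fibres and kernels | The single equivalence (3) |
| The counit is strict | Theorem 5.23, a computation of supports | No separate argument |

## 4. Classification and universal bundles

The *open support topology* on $\operatorname{Sub}A$ is generated by the sets $\Diamond N$ and the sets $\check a=\{V:a\notin V\}$. Write $\operatorname{Sub}^\circ A$ and $\operatorname{Max}^\circ A$ for the resulting spaces. The *tautological bundle* over either has $\kappa(V)=V$.

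Call a spectral bundle $(Z,A,k)$ *universal* if every spectral bundle $(X,A,\kappa)$ is its pullback along a unique map. This means that $\kappa=kf$ for a unique continuous $f:X\to Z$.

For closed subspaces $R\subseteq T$, let $[R,T]=\{V\in\operatorname{Max}A:R\subseteq V\subseteq T\}$.

**Theorem 2.** Let $A$ be any topological vector space.

**(a)** Bundles over $X$ with open supports correspond to continuous maps $X\to\operatorname{Sub}^\circ A$. If $\eta:X\to\Sigma\Omega X$ is onto, they are all spectral.

**(b)** $\operatorname{Max}A$ is sober.

**(c)** The irreducible closed subsets of $\operatorname{Max}^\circ A$ are exactly the intervals $[R,T]$ with $\dim T/R$ zero or infinite.

**(d)** For Hausdorff $A$, the tautological bundle over $\operatorname{Max}^\circ A$ is sober if $\dim A<\infty$, and is not spectral otherwise.

**(e)** A universal spectral bundle for $A$ exists if and only if $A$ is indiscrete, or is Hausdorff and finite dimensional.

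Parts (a) and (d) are in [1, §6]. So are (b) for locally convex $A$ and (c) for Hausdorff locally convex $A$. Part (e) sharpens the non-universality statement of [1].

Recall that a nonempty set $C$ is *irreducible* if, whenever finitely many open sets each meet $C$, their intersection meets $C$. It suffices to test subbasic open sets. The primes of $\Omega X$ are the complements of the irreducible closed sets. A space is sober if and only if it is $T_0$ and each irreducible closed set is the closure of a point.

We use three textbook facts about topological vector spaces [9, Ch. I]:

- A proper subspace has empty interior.
- A finite-dimensional Hausdorff space is Euclidean.
- The sum of a closed subspace and a finite-dimensional subspace is closed.

**Proof of (a).** The first claim holds because $\kappa^{-1}(\check a)=\operatorname{supp}a$. For the second, let $O\subseteq\operatorname{Sub}A$ be open and put $W=\kappa^{-1}(O)$. The subsets $\{p:\tilde\kappa(p)\in O\}$ and $U_W$ of $\Sigma\Omega X$ both have preimage $W$ under $\eta$. If $\eta$ is onto they are equal, so $\tilde\kappa$ is continuous on primes.

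**Proof of (b).** As for the hyperspace of all closed sets (compare [7]), the generic point is the closure of the union. Let $C\subseteq\operatorname{Max}A$ be irreducible and put $T=\overline{\bigcup C}$. For open $N\subseteq A$,
$$N\cap T\neq\emptyset\iff\Diamond N\cap C\ne\emptyset. \tag{4}$$

Let $a,b\in T$ and $t\in\mathbb C$, and let $N$ be an open neighbourhood of $a+tb$. Choose open sets $N_1\ni a$ and $N_2\ni b$ with $N_1+tN_2\subseteq N$. By (4) and irreducibility, some member of $C$ meets both $N_1$ and $N_2$, and hence meets $N$. So $a+tb\in T$, and $T\in\operatorname{Max}A$.

Again by (4) and irreducibility, a basic open set contains $T$ exactly when it meets $C$. Thus $\overline C=\overline{\{T\}}$. The space is $T_0$: if $V\not\subseteq W$, then $\Diamond(A\setminus W)$ contains $V$ but not $W$.

**Proof of (c).** An interval $[R,T]$ is closed, since its complement is $\Diamond(A\setminus T)\cup\bigcup_{a\in R}\check a$.

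Let $C$ be irreducible and closed, and put $R=\bigcap C$ and $T=\overline{\bigcup C}$. The set $C$ is also irreducible in the coarser lower Vietoris topology, so $T$ is a subspace by the proof of (b). Every subbasic neighbourhood $\Diamond N$ or $\check a$ of a point of $[R,T]$ meets $C$, by the definitions of $T$ and $R$. By irreducibility, so does every basic neighbourhood. Hence $C=[R,T]$.

It remains to decide which intervals are irreducible. Put $d=\dim T/R$. If $d=0$, the interval is a point.

Suppose $0<d<\infty$. By continuity of the determinant on $T/R$, there are open sets $N_1,\dots,N_d$ meeting $T$ such that any vectors $v_i\in N_i\cap T$ project to a basis of $T/R$. Then
$$[R,T]\cap\Diamond N_1\cap\dots\cap\Diamond N_d=\{T\}.$$
For $a\in T\setminus R$, the open set $\check a$ contains $R$ but not $T$. So the interval is not irreducible.

Suppose $d$ is infinite. Let $\Diamond N_1,\dots,\Diamond N_n,\check a_1,\dots,\check a_m$ each meet $[R,T]$. Then each $N_i$ meets $T$, and no $a_j$ lies in $R$. Proper subspaces of $T$ have empty interior in $T$, so we can choose successively
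$$v_i\in N_i\cap T,\qquad v_i\notin R+\operatorname{span}(a_1,\dots,a_m,v_1,\dots,v_{i-1}).$$
The subspace $V=R+\operatorname{span}(v_1,\dots,v_n)$ belongs to $[R,T]$ and meets every $N_i$. It contains no $a_j$. Indeed, if $a_j=r+\sum c_iv_i$ with $r\in R$, then some $c_i$ is nonzero, and the last such index contradicts the choice of $v_i$. So $V$ lies in all the given open sets, and the interval is irreducible.

**Proof of (d).** If $\dim A<\infty$, then by (c) the irreducible closed sets are exactly the singletons. So the base is sober, and the bundle is sober by (a).

For the other case we use a necessary condition, obtained by the specialization argument of [1, Lemma 5.2]. If $(X,A,\kappa)$ is spectral and $C\subseteq X$ is irreducible, then
$$\kappa(x)\subseteq\overline{\bigcap_{y\in C}\kappa(y)}\qquad\text{for all }x\in C. \tag{5}$$
To see this, note that the prime $P=X\setminus\overline C$ is contained in $\eta(x)$. So $P$ belongs to every neighbourhood of $\eta(x)$ in $\Sigma\Omega X$. By continuity, every open set meeting $\kappa(x)=\tilde\kappa(\eta(x))$ also meets $\tilde\kappa(P)\subseteq\bigcap_{y\in C}\kappa(y)$. This proves (5).

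If $A$ is Hausdorff and infinite dimensional, then $C=[0,A]$ is irreducible by (c). For the tautological bundle, (5) would give $A\subseteq\overline{\{0\}}=0$, which is false.

**Proof of (e).** We first show that a universal bundle exists exactly when the tautological bundle over $\operatorname{Sub}^\circ A$ is spectral. If that bundle is spectral, it is universal by (a).

Conversely, let $(Z,A,k)$ be universal. The map $k:Z\to\operatorname{Sub}^\circ A$ is continuous by (a), and one-point bases show that it is bijective. Fix $V\in\operatorname{Sub}A$. Form $X_V$ from $\operatorname{Sub}^\circ A$ by making every point other than $V$ isolated, keeping the neighbourhoods of $V$.

The space $X_V$ is $T_0$. An irreducible closed subset either is $\{V\}$ or contains an isolated point, which is then dense in it. So $X_V$ is sober, and the identity map $X_V\to\operatorname{Sub}^\circ A$ defines a spectral bundle. By universality, $k^{-1}:X_V\to Z$ is continuous. Hence $k^{-1}:\operatorname{Sub}^\circ A\to Z$ is continuous at $V$. As $V$ was arbitrary, $k$ is a homeomorphism, so the tautological bundle is spectral.

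There are now four cases.

- *$A$ is indiscrete.* Then $\operatorname{Sub}A$ is indiscrete, so every bundle with open supports is spectral.
- *$A$ is Hausdorff and finite dimensional.* Then $\operatorname{Sub}A=\operatorname{Max}A$, and (d) applies.
- *$A$ is Hausdorff and infinite dimensional.* Then $C=[0,A]\subseteq\operatorname{Sub}^\circ A$ violates (5).
- *$A$ is neither Hausdorff nor indiscrete.* Choose $0\ne n\in\overline{\{0\}}$ and $a\notin\overline{\{0\}}$. The lines $\mathbb C(a+tn)$, for $t\in\mathbb C$, are distinct and have the same closure. So each $\Diamond N$ contains all of them or none, and each nonempty $\check b$ omits at most one. They therefore form an irreducible set with intersection $0$. None of them lies in $\overline{\{0\}}$, so (5) fails. ∎

## Appendix. Bundles are kernel maps

We verify that the category of bundles in §2 is equivalent to the one in [1]. The two statements below are due to [2] and [1, §3] respectively.

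A *quotient vector bundle* starts with a continuous map $E\to X$ whose fibres are vector spaces, with continuous addition, scalar multiplication and zero section. It is equipped with a fibrewise linear, continuous, open surjection $q:A\times X\to E$ over $X$. Its kernel map is $\kappa(x)=\ker q(-,x)$.

**Objects.** *The kernel maps are exactly the continuous maps $X\to\operatorname{Sub}A$.*

A kernel map is continuous because $\kappa^{-1}(\Diamond N)$ is the preimage of $q(N\times X)$ under the zero section.

Conversely, let $\kappa$ be continuous, and let $q:A\times X\to E$ be the fibrewise quotient by $\kappa$, with the quotient topology. Suppose $(a,x)$ lies in the saturation of an open box $N\times U$. Then $x\in U$ and $a-v\in N$ for some $v\in\kappa(x)$. Choose open sets $N_1\ni a$ and $N_2\ni v$ with $N_1-N_2\subseteq N$. The neighbourhood $N_1\times(U\cap\kappa^{-1}(\Diamond N_2))$ of $(a,x)$ lies in the saturation. So $q$ is open.

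The induced surjections $A\times A\times X\to E\times_XE$ and $\mathbb C\times A\times X\to\mathbb C\times E$ are then continuous and open. Hence addition and scalar multiplication descend continuously. The zero section is $q(0,-)$.

**Morphisms.** Let $q:A\times X\to E$ and $r:B\times Y\to F$ have kernel maps $\kappa$ and $\lambda$. A morphism in the sense of [1] consists of a continuous map $f:X\to Y$, a continuous linear map $u:B\to A$, and a continuous fibrewise linear map $f^\sharp:F\times_YX\to E$ over $X$ such that
$$f^\sharp\bigl(r(b,f(x)),x\bigr)=q(u(b),x).$$

*Given $f$ and $u$, such an $f^\sharp$ exists exactly when $\lambda f\le u^{-1}\kappa$, and it is then unique.*

The inequality is precisely the condition for the displayed formula to define a fibrewise linear function. This function is continuous because $(b,x)\mapsto(r(b,f(x)),x)$ is a continuous open surjection onto $F\times_YX$. Indeed, it sends $N\times U$ onto the trace of the open set $r(N\times Y)\times U$.

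Strictness is defined in [1] by the equality $\lambda f=u^{-1}\kappa$. Passing to kernel maps is therefore an equivalence of categories that preserves and reflects strictness. ∎
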